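\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\MA}{{\rm MA}}
\newcommand{\osc}{{\rm osc}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf SHARP $L^\infty$ ESTIMATES AND THE INTEGRABILITY OF ALMOST-COMPLEX STRUCTURES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the compact almost-Hermitian manifolds on which Ko\l odziej's $L^\infty$ estimate for the Monge-Amp\`ere equation holds. They are exactly the complex manifolds and the manifolds of real dimension four. The same condition characterizes the entropy estimate of Guo and Phong for fully non-linear equations, and the Bedford-Taylor continuity of the Monge-Amp\`ere operator. In real dimension $2n\geq6$, we show that every smooth potential is a uniform limit of smooth potentials whose Monge-Amp\`ere densities tend to zero in $L^q$, $q<1+1/n$, on the set where the Nijenhuis tensor is non-zero. For suitable small perturbations of any complex structure, the estimate fails up to an exponent which tends to $3/2$ as $n\to\infty$.
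\end{abstract}

\section{Introduction}

Much of the theory of the complex Monge-Amp\`ere equation since Yau \cite{Y} rests on a theorem of Ko\l odziej \cite{K}: the potential is bounded as soon as the density is bounded in $L^q$ for some $q>1$, or even in $L^1(\log L)^p$ for some $p>n$. The theorem was extended to Hermitian manifolds by Dinew and Ko\l odziej \cite{DK}. It was extended to general fully non-linear equations by Guo, Phong and Tong \cite{GPT} in the K\"ahler case, and by Guo and Phong \cite{GP} in the Hermitian case.

These equations also make sense on almost-complex manifolds, where their smooth theory closely resembles the classical one. Pli\'s \cite{P1} solved the Dirichlet problem, and Chu, Tosatti and Weinkove \cite{CTW} proved the analogue of Yau's theorem. The picture is different for integral conditions on the density. In the non-integrable case the auxiliary equation of \cite{GP} is a real Monge-Amp\`ere equation, and the resulting estimate requires control of the {\em square} of the density. It is natural to ask whether this loss comes from the method or from the geometry.

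We show here that a loss is forced by the geometry for every non-integrable structure in complex dimension $n\geq 3$, and that there is no loss when $n=2$. Thus in dimension $n\geq3$, Ko\l odziej's estimate is equivalent to the existence of holomorphic coordinates.

The mechanism is local. Let $S$ be a real submanifold, foliated by holomorphic curves, such that $TS+JTS$ is a complex hyperplane at each point. On a complex manifold, a real analytic $S$ of this kind lies in a complex hypersurface, and is therefore pluripolar. We find that if the Nijenhuis tensor points out of $TS+JTS$, then there are bounded supersolutions with a H\"older cusp along $S$. These can be rounded off at a cost in Monge-Amp\`ere mass which tends to zero like a power of the scale.

\medskip

We now state the results precisely. Let $(X,J)$ be a compact connected almost-complex manifold without boundary, of real dimension $2n$, with Nijenhuis tensor $N$. Let $\omega$ be a smooth positive $(1,1)$-form. We set $d^cu=-\frac12\,du\circ J$ and
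$$
\ddbar u=(dd^cu)^{1,1},\qquad \omega_u=\omega+\ddbar u,\qquad \MA(u)=\frac{\omega_u^n}{\omega^n}.
$$
We write $\cH=\{\varphi\in C^\infty(X):\omega_\varphi>0\}$. Volumes $|E|$ and $L^q$ norms on $X$ refer to $\omega^n$. As in \cite{GP}, we consider $C^1$ functions $f:\Gamma\to\R_+$ with the following properties:

\smallskip
(1) $\Gamma$ is an open symmetric cone in $\R^n$ which contains $\{\lambda_j>0\ \forall j\}$ and is contained in $\{\sum_j\lambda_j>0\}$;

(2) $f$ is symmetric and homogeneous of degree one;

(3) $\partial f/\partial\lambda_j>0$ for all $j$;

(4) $\prod_j\partial f/\partial\lambda_j\geq\gamma$ for some constant $\gamma>0$.

\smallskip\noindent
If $\lambda[\varphi]$ denotes the vector of eigenvalues of $\omega_\varphi$ with respect to $\omega$, the associated equation is
\begin{equation}\label{main}
f(\lambda[\varphi])=e^F,\qquad \lambda[\varphi]\in\Gamma.
\end{equation}
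The choice $f=(\prod_j\lambda_j)^{1/n}$ gives $\MA(\varphi)=e^{nF}$. The $p$-th entropy of the right hand side is ${\rm Ent}_p(F)=\int_X(1+|F|^p)e^{nF}\omega^n$.

\begin{theorem}\label{thm1}
The following conditions on $(X,J,\omega)$ are equivalent.

{\rm (a)} $J$ is integrable, or $n=2$.

{\rm (b)} For every $f$ satisfying {\rm (1-4)} and every $p>n$, the oscillation of any $C^2$ solution of \eqref{main} is bounded in terms of $X,J,\omega,\gamma,p$ and an upper bound for ${\rm Ent}_p(F)$.

{\rm (c)} For every $q>1$ and $K>0$, the functions $\varphi\in\cH$ with $\|\MA(\varphi)\|_{L^q}\leq K$ have uniformly bounded oscillation.

{\rm (d)} If $\varphi_j,\varphi\in\cH$ and $\varphi_j\to\varphi$ uniformly, then $\omega_{\varphi_j}^n\to\omega_\varphi^n$ weakly.
\end{theorem}

Some of these implications were known. For integrable $J$, property (b) is \cite[Theorem 1]{GP}, (c) is due to \cite{K,DK}, and (d) to Bedford and Taylor \cite{BT}. For $n=2$, property (d) is due to Pli\'s \cite{P2}. Recent refinements of the estimates, such as \cite{DZZ,GS,M}, all concern complex manifolds. For non-integrable $J$, the estimate of \cite{CTW} uses a pointwise bound for $F$, and that of \cite[Theorem 5]{GP} uses the $L^1(\log L)^p$ norm of $e^{2nF}$ with $p>2n$. To our knowledge, (b) and (c) had not been proved or disproved for any non-integrable structure.

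Theorem \ref{thm1} follows from more precise results, which we describe next.

\bigskip
{\bf Non-integrable structures in dimension $n\geq3$}

Here the Monge-Amp\`ere mass carried by the set $\{N\neq0\}$ can be removed by an arbitrarily small change of the potential.

\begin{theorem}\label{thm2}
Assume that $n\geq3$ and that $\Omega=\{x\in X:N_x\neq0\}$ is not empty. Let $1\leq q<1+\frac1n$.

{\rm (i)} Every $\varphi\in\cH$ is the uniform limit of a sequence $\varphi_j\in\cH$ with
$$
\|\MA(\varphi_j)\|_{L^q(\Omega)}\to0,\qquad \MA(\varphi_j)\leq\MA(\varphi)+\tfrac1j\ \mbox{ on }X\setminus\Omega .
$$

{\rm (ii)} There is a sequence $\psi_j\in\cH$ with $\|\MA(\psi_j)\|_{L^q(X)}$ bounded and $\osc_X\psi_j\to\infty$.
\end{theorem}

On complex manifolds, the Monge-Amp\`ere operator is known to be discontinuous in the $L^1$ topology, by examples of Cegrell and Lelong (see \cite{L}). In Theorem \ref{thm2} the convergence is uniform. Taking $\varphi=0$ gives the following.

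\begin{corollary}\label{cor}
If $n\geq3$ and $N\neq0$ almost everywhere, then for each $q<1+\frac1n$ there are $\varphi_j\in\cH$ with $\varphi_j\to0$ uniformly and $\MA(\varphi_j)\to0$ in $L^q(X)$.
\end{corollary}

This applies, for instance, to the standard almost-complex structure on $S^6$. In particular, the lower bound for $\int_X\omega_\varphi^n$ in terms of the entropy \cite[Corollary 1]{GP} does not extend to these manifolds.

\bigskip
{\bf Small perturbations of a complex structure}

For particular structures the range of $q$ is larger, and does not shrink as the dimension grows.

\begin{theorem}\label{thm3}
Let $(X,J_0)$ be a compact complex manifold of dimension $n\geq3$, and let $m=\lfloor\frac{n-1}2\rfloor$. There are almost-complex structures $J$, arbitrarily $C^\infty$ close to $J_0$ and equal to $J_0$ outside a given coordinate ball, with the following property. For every positive $(1,1)$-form $\omega$ on $(X,J)$, conclusion {\rm (ii)} of Theorem \ref{thm2} holds whenever
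$$
1\leq q<\frac32-\frac1{4m+2}.
$$
\end{theorem}

\bigskip
{\bf Almost-complex surfaces}

In the remaining dimension the sharp estimate holds with no condition on $J$.

\begin{theorem}\label{thm4}
Let $n=2$ and $p>2$, and let $f$ satisfy {\rm (1-4)}. Every $C^2$ solution of \eqref{main} with $\sup_X\varphi=0$ satisfies $\sup_X|\varphi|\leq C$, where $C$ depends only on $X,J,\omega,\gamma,p$ and an upper bound for ${\rm Ent}_p(F)$.
\end{theorem}

Several tools are borrowed from earlier work. Anisotropic dilations with non-integrable limits were used by Gaussier and Sukhov \cite{GaS} near the boundary of a domain, and Rosay \cite{R} showed that non-integrability can obstruct logarithmic poles along a curve. Lemma \ref{compact} is a variant of an argument of B\l ocki \cite{B}, see also \cite{CTW}. The proof of Theorem \ref{thm4} uses local auxiliary equations as in \cite{GP}, and an integration by parts of the kind found in \cite{P2}.

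\section{The key local construction}

We use two standard facts. If $h$ is a $J$-holomorphic map from a disc, then $h^*\ddbar u=\ddbar(u\circ h)$. In any real coordinates,
\begin{equation}\label{levi}
\ddbar u(\xi,J\xi)=\tfrac12\big(D^2u(\xi,\xi)+D^2u(J\xi,J\xi)\big)+O(|DJ|\,|Du|\,|\xi|^2).
\end{equation}

Let $a,b,m\geq1$ with $a+b+m=n$. Consider smooth coordinates
$$
z=(\zeta,w,Z)\in\C^b\times\C^a\times\C^m,\qquad y={\rm Im}\,w,\qquad S=\{y=0,\ Z=0\},
$$
in which $J$ is standard at the origin. Near the origin, the $(0,1)$-vectors of $J$ are spanned by fields
$$
\bar L_k=\frac{\partial}{\partial\bar z_k}+\sum_jA^j_k(z)\frac\partial{\partial z_j}.
$$
Equivalently, the $(1,0)$-forms are spanned by $dz_j-\sum_kA^j_k\,d\bar z_k$. We denote by $A^Z_\zeta$ the $m\times b$ block of $A$ whose upper indices belong to $Z$ and whose lower indices belong to $\zeta$.

\begin{definition}
The chart is adapted, of type $(a,b,m)$, if $A=0$ on $S$ and there is a non-zero real linear form $\ell$ on $\R^a$ such that the matrix
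$$
\Theta(y)=\sum_{\mu=1}^a y_\mu\frac{\partial A^Z_\zeta}{\partial y_\mu}(0)
$$
has rank $m$ whenever $\ell(y)\neq0$.
\end{definition}

We call a $C^2$ function $u$ a {\em supersolution for $g$} if $\MA(u)\leq g$ at every point where $\omega_u>0$. Nothing is required at the other points.

\begin{lemma}\label{key}
Let $x_0$ be the center of an adapted chart of type $(a,b,m)$, and let
\begin{equation}\label{range}
1\leq q<\frac{a+3m}{a+2m}.
\end{equation}
For every sufficiently small coordinate ball $V$ centered at $x_0$, there is a continuous function $u\geq0$ on $\overline V$, vanishing only at $x_0$, with the following property. For each $\e>0$ there are non-negative functions $\tilde u\in C^\infty(\overline V)$ and $g\in C_c^\infty(2V)$ such that
$$
|\tilde u-u|\leq\e,\qquad\|g\|_{L^q}\leq\e,
$$
and $\tilde u$ is a supersolution for $g$ on $V$.
\end{lemma}

We give the variables $\zeta,w,Z$ the weights $1,2,3$. The function
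$$
\varrho(y,Z)=(|y|^6+|Z|^4)^{1/12}
$$
has weight one and is smooth away from the origin of $\R^a\times\C^m$. Let $\Sigma=\{\varrho=1\}$. For a function $W(y,Z)$ we put $RW(y,Z)=\frac{d^2}{ds^2}W(y,sZ)\big|_{s=1}$. The first step is elementary.

\begin{lemma}\label{homog}
Let $0<\alpha<2$. There is a smooth positive function $W$ on $(\R^a\times\C^m)\setminus\{0\}$, with $W(t^2y,t^3Z)=t^\alpha W(y,Z)$ for $t>0$, such that at each point of $\Sigma$ at least one of the following holds:

{\rm (I)} the Hessian $D^2_yW$ has a negative eigenvalue;

{\rm (II)} $\ell(y)\neq0$ and $RW<0$.
\end{lemma}

\noindent{\it Proof.} We take
$$
W=W_0+M(|Z|^2+\sigma\varrho^6)^{\alpha/6},\qquad W_0=\varrho^\alpha-K\ell(y)^2|Z|^2\varrho^{\alpha-10},
$$
and choose the positive constants $K,M,\sigma$ in this order. Each term has weight $\alpha$.

Let $\Sigma_0$ be the part of $\Sigma$ where $Z=0$ or $\ell(y)=0$. We have $\varrho^\alpha(y,0)=|y|^{\alpha/2}$ and $\alpha/2<1$. Hence there is $\delta\in(0,1)$ such that
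$$
\frac{d^2}{ds^2}\varrho^\alpha(sy,Z)\Big|_{s=1}<0\qquad\mbox{on }\Sigma\cap\{|Z|\leq\delta\}.
$$
If $(y,Z)\in\Sigma_0$, the term of $W_0$ containing $K$ vanishes along the line $s\mapsto(sy,Z)$. So $D_y^2W_0$ has a negative eigenvalue on $\Sigma_0\cap\{|Z|\leq\delta\}$, for any $K$. At the other points of $\Sigma_0$ we have $\ell(y)=0$. There, for a fixed vector $e$ with $\ell(e)=1$,
$$
D^2_yW_0(e,e)\leq C-2K\delta^2,
$$
and we fix $K$ so that this is negative. By compactness, there are $c>0$ and an open neighborhood $\Sigma_1$ of $\Sigma_0$ in $\Sigma$ on which the least eigenvalue of $D_y^2W_0$ is at most $-c$.

On the compact set $\Sigma\setminus\Sigma_1$ we have $\ell(y)\neq0$ and $Z\neq0$, and
$$
R|Z|^{\alpha/3}=\tfrac\alpha3\big(\tfrac\alpha3-1\big)|Z|^{\alpha/3}<0 .
$$
Also $W_0=1$ on $\Sigma\cap\{Z=0\}$. We can therefore fix $M$ so large that $W_0+M|Z|^{\alpha/3}>0$ on $\Sigma$ and $R(W_0+M|Z|^{\alpha/3})<0$ on $\Sigma\setminus\Sigma_1$. Then $W>0$ for every $\sigma$, and (II) holds on $\Sigma\setminus\Sigma_1$ for small $\sigma$. Finally, on all of $\Sigma$,
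$$
\big|D_y^2(|Z|^2+\sigma\varrho^6)^{\alpha/6}\big|\leq C\sigma(|Z|^2+\sigma)^{\frac\alpha6-1}+C\sigma^2(|Z|^2+\sigma)^{\frac\alpha6-2}\leq 2C\sigma^{\alpha/6}.
$$
Thus (I) holds on $\Sigma_1$ for small $\sigma$. Q.E.D.

\medskip

Let $J_\Theta$ be the almost-complex structure on $\C^n$ whose $(1,0)$-forms are spanned by the components of $d\zeta$, $dw$ and $dZ-\Theta(y)\,d\bar\zeta$. We view $W$ as a function on $\C^n\setminus S$ which does not depend on $\zeta$ or ${\rm Re}\,w$. Non-integrability enters through the next lemma.

\begin{lemma}\label{model}
For the structure $J_\Theta$, the form $\ddbar W$ has a negative eigenvalue at every point with $(y,Z)\in\Sigma$.
\end{lemma}

\noindent{\it Proof.} A map $\tau\mapsto(\zeta,w,Z)$ is $J_\Theta$-holomorphic if and only if $\zeta$ and $w$ are holomorphic in $\tau$ and $Z_{\bar\tau}=\Theta(y)\overline{\zeta_\tau}$. It suffices to find such a map through the given point along which $W$ has negative Laplacian at $\tau=0$.

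In case (I), choose $e\in\R^a$ with $D^2_yW(e,e)<0$, and use the map $\tau\mapsto(\zeta,w+i\tau e,Z)$. The Laplacian equals $D^2_yW(e,e)$.

In case (II), the matrix $\Theta(y)$ has rank $m$, so there is $v\in\C^b$ with $\Theta(y)\bar v=Z$. The map
\begin{equation}\label{curve}
\tau\mapsto\big(\zeta+\tau v,\ w,\ (1+\tau+\bar\tau)Z\big)
\end{equation}
is $J_\Theta$-holomorphic, and the Laplacian equals $4RW$. Q.E.D.

\medskip

Along the curve \eqref{curve}, the variable $Z$ moves on a {\em real} line. This is why a concave power of $|Z|$ can serve in a supersolution.

\medskip
\noindent{\it Proof of Lemma \ref{key}.} By \eqref{range}, we can fix $\alpha\in(0,2)$ with
\begin{equation}\label{alpha}
q\big(2a+4m+n(2-\alpha)\big)<2a+6m.
\end{equation}
For $s\in S$ and $t>0$, set
$$
\delta_{s,t}(\zeta,w,Z)=s+(t\zeta,t^2w,t^3Z),\qquad J_{s,t}=\delta_{s,t}^*J .
$$
If $\nu_j\in\{1,2,3\}$ is the weight of $z_j$, the coefficients of $J_{s,t}$ are $t^{\nu_k-\nu_j}A^j_k\circ\delta_{s,t}$. Since $A$ vanishes on $S$, it is a combination of the components of $y,Z,\bar Z$ with smooth coefficients. Under $\delta_{s,t}$, the terms in $y$ acquire a factor $t^2$ and the others a factor $t^3$. Moreover $\nu_k-\nu_j\geq-2$, with equality only in the block $A^Z_\zeta$. It follows that
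\begin{equation}\label{limit}
J_{s,t}\to J_\Theta\quad\mbox{in }C^\infty_{\rm loc}(\C^n)\qquad\mbox{as }(s,t)\to(0,0).
\end{equation}

Extend $W$ by zero on $S$, and define
$$
u=W+Q,\qquad Q=|\zeta|^2+|{\rm Re}\,w|^2 .
$$
This function is continuous, and positive away from the origin. All the weights are at least one, so $\delta_{s,t}^*\omega_Q=O(t^2)$ on compact sets. Since $W\circ\delta_{s,t}=t^\alpha W$, we find
\begin{equation}\label{scaled}
t^{-\alpha}\delta_{s,t}^*\omega_u=\ddbar_{J_{s,t}}W+O(t^{2-\alpha}).
\end{equation}
Each point of $V\setminus S$ can be written as $\delta_{s,t}(0,iy,Z)$ with $(y,Z)\in\Sigma$, and $(s,t)$ is small when $V$ is small. By \eqref{limit}, \eqref{scaled}, Lemma \ref{model} and the compactness of $\Sigma$, the form $\omega_u$ has a negative eigenvalue at every point of $V\setminus S$, provided $V$ is small enough.

It remains to round off $u$ along $S$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. The functions
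$$
u_r=\chi(\varrho/r)\,W+Q
$$
are smooth and non-negative, and $|u_r-u|\leq Cr^\alpha$. The form $\omega_{u_r}$ can be positive only on $E_r=\overline V\cap\{\varrho\leq r\}$, and
$$
|E_r|\leq Cr^{2a+6m}.
$$
Each point of $E_r$ has the form $\delta_{s,r}(0,iy,Z)$ with $\varrho(y,Z)\leq1$. As in \eqref{scaled},
$$
r^{-\alpha}\delta_{s,r}^*\omega_{u_r}=\ddbar_{J_{s,r}}\big(\chi(\varrho)W\big)+O(r^{2-\alpha}),
$$
and this is bounded at the points $(0,iy,Z)$ in question, uniformly in $s$ and small $r$. The Jacobian of $\delta_{s,r}$ is $r^{2b+4a+6m}$. Therefore
$$
|\MA(u_r)|\leq Cr^{n\alpha-2b-4a-6m}=Cr^{-(2a+4m+n(2-\alpha))}\qquad\mbox{on }E_r .
$$
Let $g_r$ be the right hand side, multiplied by a cut-off function which equals $1$ on $E_r$ and whose support lies in $2V$ and has volume at most $2|E_r|$. Then $u_r$ is a supersolution for $g_r$, and $\|g_r\|_{L^q}\to0$ as $r\to0$ by \eqref{alpha}. We take $\tilde u=u_r$ and $g=g_r$ with $r$ small. Q.E.D.

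\section{From local supersolutions to global solutions}

We shall use the following theorem of Chu, Tosatti and Weinkove \cite{CTW}. For every smooth positive function $h$ on $X$, there is a unique pair $(\varphi,c)\in\cH\times\R$ with
\begin{equation}\label{ctw}
\MA(\varphi)=e^ch,\qquad{\sup}_X\varphi=0,
\end{equation}
and $\varphi$ satisfies $C^\infty$ a priori estimates depending only on $(X,J,\omega)$ and on $C^\infty$ bounds for $\log h$. Evaluating \eqref{ctw} at a maximum and at a minimum of $\varphi$ gives $1/\max h\leq e^c\leq1/\min h$. The estimates and the uniqueness imply that $\varphi$ depends continuously on $h$ in the $C^\infty$ topology.

The operator ${\rm tr}_\omega\ddbar$ is a positive multiple of the Riemannian Laplacian plus a first order term. Suppose that ${\rm tr}_\omega\ddbar u\geq-C_0$ on $X$. Multiplying by $u+\|u\|_{L^\infty}$ and integrating by parts, we obtain
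\begin{equation}\label{cacc}
\|du\|_{L^2}^2\leq C\big(C_0\|u\|_{L^\infty}+\|u\|_{L^\infty}^2\big).
\end{equation}

Let $B$ be the unit ball in $\C^n$ and $J_{\rm st}$ the standard complex structure. Fix a small constant $\eta=\eta(n)>0$. After rescaling by a fixed factor, each point of $X$ is the center of a chart containing $\overline B$ in which $\|J-J_{\rm st}\|_{C^1(\overline B)}\leq\eta$, and in which the metric is comparable to the Euclidean one, uniformly in the point. We call these {\em standard charts}.

\begin{lemma}\label{compact}
For each $\Lambda\geq1$, the set $\cH_\Lambda=\{\varphi\in\cH:\sup_X\varphi=0,\ \MA(\varphi)\leq\Lambda\}$ is relatively compact in $C^0(X)$.
\end{lemma}

\noindent{\it Proof.} This set is bounded in $C^0$ by \cite[Theorem 5]{GP}, and hence relatively compact in $L^1$ by \eqref{cacc}. So it is enough to show that for $\varphi,\psi\in\cH_\Lambda$ and $0<\e<1$,
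\begin{equation}\label{stab}
{\sup}_X(\psi-\varphi)\leq C\e+C\e^{-2n}\|\psi-\varphi\|_{L^1}.
\end{equation}
Take a standard chart centered at a minimum point of $\varphi-(1-\e)\psi$, and set
$$
v=\varphi-(1-\e)\psi+\delta\e|z|^2,
$$
where $\delta\in(0,1)$ is a small uniform constant. For $|\xi|\leq\delta\e/2$, the function $v-\xi\cdot z$ attains its minimum over $\overline B$ only at interior points. Let $P$ be the set of all the minimum points obtained in this way. On $P$ we have $|Dv|\leq\delta\e$, $D^2v\geq0$ and $v\leq v(0)+\delta\e$. Now
$$
\omega_\varphi=(1-\e)\omega_\psi+\e(\omega-\delta\,\ddbar|z|^2)+\ddbar v .
$$
By \eqref{levi}, if $\delta$ is small then $0\leq D^2v\leq2\,\omega_\varphi(\cdot,J\cdot)$ on $P$. Hence $\det D^2v\leq C\Lambda^2$ on $P$. Since $Dv(P)$ is a ball of radius $\delta\e/2$, the area formula gives $|P|\geq c\,\e^{2n}$. On the other hand, $\psi-\varphi\geq\sup_X(\psi-\varphi)-C\e$ on $P$. Integrating over $P$ proves \eqref{stab}. Q.E.D.

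\begin{lemma}\label{fixed}
Let $g$ be a smooth positive function on $X$, and let $\e>0$. Assume that each $x\in X$ lies in a coordinate ball $V$ which carries a supersolution $u\in C^2(\overline V)$ for $g$ with
\begin{equation}\label{well}
u\geq0,\qquad u(x)<\min\big(\e,\ {\min}_{\partial V}u\big).
\end{equation}
Then there is $\varphi\in\cH$ with $\MA(\varphi)\leq g$ and $-4\e\leq\varphi\leq0$.
\end{lemma}

\noindent{\it Proof.} Fix $0<\theta_0<\min(1,1/\max g)$. Let $\theta:\R\to[\theta_0,1]$ be smooth, equal to $\theta_0$ on $(-\infty,-3\e]$ and to $1$ on $[-2\e,\infty)$. Set $\Lambda=\max g/(\theta_0\min g)$, and let ${\mathcal K}$ be the closed convex hull of $\cH_\Lambda$ in $C^0(X)$. By Lemma \ref{compact}, ${\mathcal K}$ is compact and thus equicontinuous. So we can choose a smooth finite partition of unity $\{\chi_i\}$ and points $x_i$ such that the operator $\Pi\psi=\sum_i\psi(x_i)\chi_i$ satisfies
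$$
|\Pi\psi-\psi|\leq\e\qquad\mbox{for all }\psi\in{\mathcal K}.
$$

For $\psi\in{\mathcal K}$, let $T\psi$ be the solution of \eqref{ctw} with $h=\theta(\Pi\psi)g$. The bound $e^c\leq1/\min h$ shows that $T\psi\in\cH_\Lambda$. The map $T:{\mathcal K}\to{\mathcal K}$ is continuous, because $\psi\mapsto h$ is continuous from $C^0$ to $C^\infty$. By Schauder's theorem it has a fixed point $\varphi\in\cH$, which satisfies
$$
\MA(\varphi)=e^c\,\theta(\Pi\varphi)\,g,\qquad{\sup}_X\varphi=0 .
$$

We claim that $c\leq0$. Let $x$ be a point with $\varphi(x)=0$, and take $V$ and $u$ as in \eqref{well}. Then $\varphi-u$ attains its maximum over $\overline V$ at an interior point $x'$, and $\varphi(x')\geq-u(x)>-\e$. Hence $\theta(\Pi\varphi)=1$ at $x'$. We also have $\omega_u\geq\omega_\varphi>0$ at $x'$. Thus at this point
$$
e^cg=\MA(\varphi)\leq\MA(u)\leq g .
$$
This proves the claim, and with it the inequality $\MA(\varphi)\leq g$ on $X$.

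At a minimum point of $\varphi$ we now have $1\leq\MA(\varphi)\leq\theta(\Pi\varphi)\max g$. By the choice of $\theta_0$, this forces $\Pi\varphi>-3\e$ there, so $\min_X\varphi\geq-4\e$. Q.E.D.

\medskip

For $x\in B$, let $|\xi|_x^2=\frac12(|\xi|^2+|J(x)\xi|^2)$, and define
$$
G_x^\pm(z)=\log|z-x|_x\pm|z-x|_x .
$$
The function $G^+_x$ is due to Chirka, see \cite{IR}.

\begin{lemma}\label{chirka}
If $\eta$ is small enough, then in a standard chart the form $\ddbar G_x^+$ is positive, and $\ddbar G_x^-$ has a negative eigenvalue, at every point of $B\setminus\{x\}$.
\end{lemma}

\noindent{\it Proof.} Consider first the constant structure $J(x)$. The Levi form of $\log|z-x|_x$ is then non-negative, and vanishes in the direction $z-x$. The Levi form of $|z-x|_x$ is at least $c/|z-x|$. By \eqref{levi}, passing from $J(x)$ to $J$ changes both by $O(\eta/|z-x|)$. Q.E.D.

\medskip

We can now prove a general form of Theorems \ref{thm2} and \ref{thm3}.

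\begin{lemma}\label{general}
Let $\Omega\subset X$ be a non-empty open set, each point of which is the center of an adapted chart of type $(a,b,m)$. Then conclusions {\rm (i)} and {\rm (ii)} of Theorem \ref{thm2} hold for this set $\Omega$ and for every $q$ in the range \eqref{range}.
\end{lemma}

\noindent{\it Proof.} (i) Adapted charts do not depend on $\omega$. Replacing $\omega$ by $\omega_\varphi$, which multiplies all densities by a fixed positive function, we may assume that $\varphi=0$. Let $\e>0$. Choose a smooth function $\chi:X\to[0,1]$, equal to $1$ near $X\setminus\Omega$, with $\|\chi\|_{L^q(\Omega)}\leq\e$.

For $x\notin\Omega$, let $V_x$ be a coordinate ball centered at $x$ on which $\chi=1$. Let $u_x=\delta|z|^2$, with $\delta>0$ so small that $\MA(u_x)\leq1+\e$. For $x\in\Omega$, let $V_x$ and $u_x$ be given by Lemma \ref{key}, with $2V_x\subset\Omega$. In both cases
$$
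O_x=\Big\{z\in V_x:\ u_x(z)<\tfrac12\min\big(\e,\ {\min}_{\partial V_x}u_x\big)\Big\}
$$
is an open neighborhood of $x$. Select a finite subcover $\{O_{x_i}\}$ of $X$.

For each $x_i\in\Omega$, Lemma \ref{key} gives a function $g_i$ and a supersolution $\tilde u_i$ for $g_i$. We choose them so that $\tilde u_i$ satisfies \eqref{well} at all points of $O_{x_i}$, and so that $\sum_i\|g_i\|_{L^q}\leq\e$. Then Lemma \ref{fixed} applies to
$$
g=\e+\chi+\sum_ig_i .
$$
It yields $\varphi_\e\in\cH$ with $|\varphi_\e|\leq4\e$, $\|\MA(\varphi_\e)\|_{L^q(\Omega)}\leq C\e$, and $\MA(\varphi_\e)\leq1+\e$ on $X\setminus\Omega$. This proves (i).

(ii) Take a standard chart centered at a point of $\Omega$, and a cut-off function $\chi_0$ which is supported in $B\cap\Omega$ and equals $1$ near the origin. Let $\mu$ be a smooth convex function on $\R$ with $\mu(t)=0$ for $t\leq-1$ and $\mu(t)=t$ for $t\geq1$. Set
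$$
\phi_k=\delta\,\chi_0\cdot\big(\mu(G_0^++k)-k\big).
$$
These functions are smooth. By Lemma \ref{chirka}, $\ddbar\phi_k\geq0$ on a fixed neighborhood of the origin. Outside that neighborhood, $\phi_k$ is independent of $k$ for $k$ large. So $\phi_k\in\cH$ for a fixed small $\delta>0$ and all large $k$. Moreover $\osc_X\phi_k\geq\delta k$, and $\MA(\phi_k)=1$ on $X\setminus\Omega$. By (i), there is $\psi_k\in\cH$ with $|\psi_k-\phi_k|\leq1$, $\|\MA(\psi_k)\|_{L^q(\Omega)}\leq1$, and $\MA(\psi_k)\leq2$ on $X\setminus\Omega$. Q.E.D.

\section{The case of non-integrable structures in dimension $n\geq3$}

By Lemma \ref{general}, it only remains to produce adapted charts.

\medskip
\noindent{\it Proof of Theorem \ref{thm2}.} We show that each point $x_0$ with $N_{x_0}\neq0$ is the center of an adapted chart of type $(n-2,1,1)$. For this type, the upper bound in \eqref{range} is $1+\frac1n$.

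First, there are $v,e_1\in T_{x_0}X$ such that $v$, $e_1$ and $N(v,e_1)$ are linearly independent over $\C$. Indeed, suppose that $v\wedge e_1\wedge N(v,e_1)=0$ in $\Lambda^3_\C T_{x_0}X$ for all $v,e_1$. The tensor $N$ is conjugate-linear in each argument. In a polynomial identity, complex variables and their conjugates may be treated as independent. Hence $v\wedge e_1\wedge N(v',e_1')=0$ for all $v,e_1,v',e_1'$. Since $n\geq3$, this forces $N_{x_0}=0$.

Fix such $v$ and $e_1$, put $e=N(v,e_1)$, and complete to a complex basis $v,e_1,\dots,e_{n-2},e$. We work in any real chart centered at $x_0$. By the theorem of Nijenhuis and Woolf \cite{NW} (see also \cite{IR}), after shortening $v$ there are $J$-holomorphic discs $h_x$, depending smoothly on $x$ near $x_0$, with $h_x(0)=x$ and $\partial h_x/\partial({\rm Re}\,\zeta)=v$ at $\zeta=0$. For small $\xi\in\R^{n-2}$, let $\Phi(\zeta,\xi)=h_{\sum\xi_\mu e_\mu}(\zeta)$, and define
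$$
\Psi(\zeta,\xi+iy,Z)=\Phi+\sum_\mu y_\mu\,J(\Phi)\frac{\partial\Phi}{\partial\xi_\mu}+({\rm Re}\,Z)\,e+({\rm Im}\,Z)\,J(\Phi)e .
$$
The differential of $\Psi$ is invertible at the origin, and it is complex linear at every point of $S=\{y=0,\ Z=0\}$. Thus $\Psi$ defines a chart in which $A=0$ on $S$.

The derivatives of $A$ along $S$ vanish, so at the origin
$$
[\bar L_{w_1},\bar L_\zeta]=\sum_j\Big(\frac{\partial A^j_\zeta}{\partial\bar w_1}-\frac{\partial A^j_{w_1}}{\partial\bar\zeta}\Big)\frac\partial{\partial z_j}=\frac i2\sum_j\frac{\partial A^j_\zeta}{\partial y_1}\frac\partial{\partial z_j}.
$$
The $(1,0)$-part of this bracket is a non-zero multiple of the $(1,0)$-part of $N(v,e_1)=e$, that is, of $\partial/\partial Z$. Therefore $c_1=\partial A^Z_\zeta/\partial y_1(0)$ is not zero. The chart is adapted, with $\ell(y)={\rm Re}\,(\Theta(y)/c_1)$. Q.E.D.

\medskip
\noindent{\it Proof of Theorem \ref{thm3}.} Let $b=n-1-m$, so that $b\geq m$. Write the holomorphic coordinates on the given ball as $(\zeta,w,Z)\in\C^b\times\C\times\C^m$. Let $\chi$ be a cut-off function supported in this ball and equal to $1$ on a smaller open ball $\Omega$. For small $t>0$, let $J$ be the structure whose $(1,0)$-forms are spanned by the $d\zeta_k$, by $dw$, and by
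$$
dZ_j-t\chi\,y\,d\bar\zeta_j,\qquad1\leq j\leq m .
$$
It extends by $J_0$ to all of $X$, and it tends smoothly to $J_0$ as $t\to0$.

Given a point of $\Omega$ at which $y=y_0$, replace $Z_j$ by $Z_j-ty_0\bar\zeta_j$ and translate the point to the origin. Near the origin of the new chart, the only non-zero block of $A$ is $A^Z_\zeta=ty\,(I_m\ \ 0)$. This chart is adapted, of type $(1,b,m)$, with $\ell(y)=y$. So Lemma \ref{general} applies for $q<\frac{3m+1}{2m+1}=\frac32-\frac1{4m+2}$. Q.E.D.

\section{The case of almost-complex surfaces}

Throughout this section, until the proof of Theorem \ref{thm1}, we assume that $n=2$. Write
$$
dd^cv=\ddbar v+\beta_v .
$$
The form $\beta_v$ has type $(2,0)+(0,2)$, and is a contraction of $N$ with $dv$. For two functions $\rho$ and $v$, the form $\sigma=d\rho\wedge d^cv-dv\wedge d^c\rho$ also has type $(2,0)+(0,2)$. In dimension two, such forms have zero product with $(1,1)$-forms.

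Suppose that $\rho$ and $v$ are smooth on $X$, or else smooth on $\overline B$ and zero on $\partial B$. Stokes' theorem gives
$$
-\int\rho\,(dd^cv)^2=\int d\rho\wedge d^cv\wedge dd^cv,\qquad
\int dv\wedge d^c\rho\wedge dd^cv=\int dv\wedge d^cv\wedge dd^c\rho .
$$
Since $(dd^cv)^2=(\ddbar v)^2+\beta_v^2$, it follows that
\begin{equation}\label{stokes}
-\int\rho\,(\ddbar v)^2=\int dv\wedge d^cv\wedge\ddbar\rho+\int(\sigma+\rho\beta_v)\wedge\beta_v .
\end{equation}
The error term contains only first derivatives of $v$. This is the special feature of dimension two, and it leads to a substitute for the exponential inequality of \cite{K}.

\begin{lemma}\label{expo}
If $\eta$ is small enough, there are absolute constants $\alpha_0,C>0$ with the following property. In a standard chart, let $v\in C^\infty(\overline B)$ satisfy $\ddbar v\geq0$, $v|_{\partial B}=0$ and $\int_B(\ddbar v)^2\leq1$. Then $v\leq0$, and
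$$
\int_{\{|z|\leq1/20\}}e^{-\alpha_0v}\,dV\leq C,
$$
where $dV$ is the Lebesgue measure.
\end{lemma}

\noindent{\it Proof.} The maximum principle gives $v\leq0$. We apply \eqref{stokes} with $\rho=|z|^2-1$. The left side is at most $1$, and $|\beta_v|\leq C\eta|dv|$. So $(c-C\eta)\int_B|dv|^2\,dV\leq1$. For small $\eta$, the Poincar\'e inequality now gives $\|v\|_{L^1(B)}\leq C$.

Next we bound the mean oscillation of $v$. Fix $x$ with $|x|\leq\frac14$. For $0<r\leq\frac12$, set
$$
D_r=\{|z-x|_x\leq r\},\qquad M(r)={\max}_{D_r}v .
$$
If $\lambda>0$, then by Lemma \ref{chirka} the function $v-\lambda G_x^-$ has no local maximum in $B\setminus\{x\}$. Applied to annuli, this shows that the non-decreasing function $M(r)$ is a convex function of $\log r-r$. Hence for $r\leq\frac1{16}$,
$$
M(4r)-M(r)\leq C\big(M(\tfrac12)-M(\tfrac14)\big)\leq C\|v\|_{L^1(B)}\leq C .
$$
Taking a trace of $\ddbar v\geq0$ shows that $M(4r)-v$ is a non-negative supersolution on $D_{4r}$ of a uniformly elliptic linear equation, whose leading coefficients are bounded in $C^1$ and whose first order coefficients are bounded. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives
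$$
r^{-4}\int_{D_{2r}}\big(M(4r)-v\big)\,dV\leq C\big(M(4r)-M(r)\big)\leq C .
$$
Thus $v$ is bounded in BMO on the cube $[-\frac1{20},\frac1{20}]^4$. The lemma follows from the $L^1$ bound and the John-Nirenberg inequality \cite{JN}. Q.E.D.

\medskip

The ball $B$ in a standard chart has the strictly plurisubharmonic defining function $|z|^2-1$. By the theorem of Pli\'s \cite{P1}, for each positive $h\in C^\infty(\overline B)$ there is therefore $v\in C^\infty(\overline B)$ with
\begin{equation}\label{dir}
(\ddbar v)^2=h\,\omega^2,\qquad\ddbar v>0,\qquad v|_{\partial B}=0 .
\end{equation}
These are our auxiliary equations.

\medskip
\noindent{\it Proof of Theorem \ref{thm4}.} All constants below depend only on the data listed in the theorem. Let $L=-\min_X\varphi$. We assume that $L$ is large and derive a contradiction.

Take a standard chart centered at a minimum point of $\varphi$. Fix $\kappa\in(0,1]$ with $\kappa\,\ddbar|z|^2\leq\omega$, and set
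$$
u=\varphi+L+\kappa|z|^2\geq0,\qquad s_0=\frac\kappa{400},\qquad E_0=\{z\in\overline B:u\leq s_0\}.
$$
Then $E_0\subset\{|z|\leq\frac1{20}\}$. Condition (1) gives ${\rm tr}_\omega\omega_\varphi>0$. Together with $\sup_X\varphi=0$, this implies $\|\varphi\|_{L^1}\leq C$, see \cite[\S7]{GP}. Hence $|E_0|\leq C/L$. For any measurable set $E$ with $0<|E|\leq\frac12$, we split $E$ according to whether $e^{2F}\leq|E|^{-1/2}$, and obtain
\begin{equation}\label{small}
\int_Ee^{2F}\omega^2\leq|E|^{1/2}+\frac{4^p\,{\rm Ent}_p(F)}{\log^p(1/|E|)}\leq\frac C{\log^p(1/|E|)} .
\end{equation}

We construct inductively compact sets $E_0\supset E_1\supset\cdots$ such that
\begin{equation}\label{mk}
\int_{E_k}e^{2F}\omega^2\leq m_k:=C_1\max(2^k,\log L)^{-p}.
\end{equation}
Given $E_k$, choose a smooth positive function $h_k$ on $\overline B$ with $h_k\geq e^{2F}$ on $E_k$ and $\int_Bh_k\omega^2\leq2m_k$. Let $v_k$ solve \eqref{dir} with $h=h_k/(2m_k)$, and put
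$$
E_{k+1}=E_k\cap\{v_k\leq-2^k\}.
$$
Lemma \ref{expo} gives $|E_{k+1}|\leq C\min(e^{-\alpha_02^k},1/L)$, with $C$ independent of $C_1$. By \eqref{small}, a single uniform choice of $C_1$ therefore makes \eqref{mk} valid for all $k$.

Consider the non-positive functions
$$
\psi_k=e\,2^k\sqrt{m_k/\gamma}\,\big(\exp(2^{-k}v_k)-1\big).
$$
They satisfy $\ddbar\psi_k>0$ on $B$. On $E_k\setminus E_{k+1}$ we have $\ddbar\psi_k\geq\sqrt{m_k/\gamma}\;\ddbar v_k$, and so
\begin{equation}\label{sub}
(\ddbar\psi_k)^2\geq\frac{e^{2F}}{2\gamma}\,\omega^2\qquad\mbox{on }E_k\setminus E_{k+1}.
\end{equation}
Since $p>2$, we also have
$$
\sum_{k\geq0}{\sup}_B|\psi_k|\leq C\sum_{k\geq0}2^k\max(2^k,\log L)^{-p/2}\leq C(\log L)^{1-p/2}\leq\frac{s_0}4,
$$
once $L$ exceeds a uniform constant.

For an integer $l$, define the test function
$$
\Phi=u-\sum_{k=0}^l\psi_k-2^{-l}v_l .
$$
It satisfies $\Phi>s_0$ on $\overline B\setminus E_0$, and $\Phi\geq1>s_0$ on $E_{l+1}$. The set $\{u<s_0/4\}$ is open and non-empty. By Lemma \ref{expo}, for $l$ large it contains a point where $-2^{-l}v_l<s_0/4$. This $l$ may depend on $\varphi$, but it does not enter any constant. For such $l$ we have $\min_{\overline B}\Phi<s_0$. So the minimum is attained at an interior point which lies in $E_k\setminus E_{k+1}$ for some $k\leq l$. At that point
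$$
\omega_\varphi\geq\ddbar u\geq\ddbar\psi_k .
$$
Choose a unitary frame there which diagonalizes $\omega_\varphi$, and let $\mu_1,\mu_2>0$ be the diagonal entries of $\ddbar\psi_k$. Then $\lambda_j\geq\mu_j$, and $\mu_1\mu_2\geq e^{2F}/(2\gamma)$ by \eqref{sub}. Conditions (2-4) give
$$
e^F=\sum_j\frac{\partial f}{\partial\lambda_j}\lambda_j\geq\sum_j\frac{\partial f}{\partial\lambda_j}\mu_j\geq2\sqrt{\gamma\mu_1\mu_2}\geq\sqrt2\,e^F,
$$
which is a contradiction. Q.E.D.

\medskip
\noindent{\it Proof of Theorem \ref{thm1}.} Condition (a) implies (b), by \cite[Theorem 1]{GP} when $J$ is integrable and by Theorem \ref{thm4} when $n=2$. Condition (b) implies (c), because an $L^q$ bound for $e^{nF}$ with $q>1$ controls every entropy.

Next, (a) implies (d). If $J$ is integrable, we write $\omega_{\varphi_j}$ locally as $\ddbar(\varphi_j+C|z|^2)$ plus a fixed smooth form, expand the $n$-th power, and apply the convergence theorem of \cite{BT}. If $n=2$, the result of \cite{P2} can be seen as follows. Let $v_j=\varphi_j-\varphi$. Then $\|dv_j\|_{L^2}\to0$ by \eqref{cacc}, so $(\ddbar v_j)^2\to0$ in the sense of distributions by \eqref{stokes}. The same holds for $\omega_\varphi\wedge\ddbar v_j$, and (d) follows.

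Finally, suppose that (a) fails. Every almost-complex structure is integrable when $n=1$, so $n\geq3$ and $N\not\equiv0$. Then (c) fails by Theorem \ref{thm2}(ii), and (d) fails by Theorem \ref{thm2}(i). Q.E.D.

\section{Further questions}

Let $q(X,J)$ be the infimum of the exponents $q>1$ for which the estimate in Theorem \ref{thm1}(c) holds for every $\omega$. We have shown that $q(X,J)=1$ exactly when $J$ is integrable or $n=2$. In all other cases, Theorem \ref{thm2} and \cite[Theorem 5]{GP} give
$$
1+\frac1n\leq q(X,J)\leq2 .
$$
By Theorem \ref{thm3}, the supremum of $q(X,J)$ over all manifolds of all dimensions lies between $\frac32$ and $2$. We have not determined this supremum, nor the value of $q(X,J)$ for any non-integrable $J$ with $n\geq3$. The first case to decide is whether $q(S^6)=\frac43$. Our results concern scalar equations, and do not address the Calabi-Yau equation for symplectic forms discussed in \cite[\S8]{GP}.

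\end{document}
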